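\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\join}{\mathop{\bigstar}\limits}

\title{Edge connectivity governs the sampling cost of quantum circuit cutting beyond bipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of shots needed to estimate an expectation value from a circuit cut into $R$ partitions by time-like and space-like cuts.
Outside tree-structured circuits, earlier bounds grow exponentially with the number of cuts on the busiest partition, or with the total number of cuts.
We show that the relevant quantity is instead the smallest number $\lambda$ such that any two partitions can be separated by removing at most $\lambda$ cuts.
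For a decomposable postprocessing function, $O(R^2/\epsilon^2)+\tilde O(R^3 8^{\lambda}/\epsilon)$ shots give accuracy $\epsilon$.
Conversely, on every connected cut graph, $\Omega(R^2/\epsilon^2+2^{\lambda}/\epsilon)$ shots are necessary in the worst case.
Hence a polynomial number of shots is possible exactly when $\lambda=O(\log R)$, and the exponential overhead multiplies only $1/\epsilon$.
An arbitrary postprocessing function of $n$ bits can be handled with $\tilde O(nR^3 8^{\lambda}/\epsilon^2)$ shots.
Our method uses a number of ancilla qubits linear in the number of cuts on a partition, and we prove that this cannot be avoided in general.
\end{abstract}

\section{Introduction}

Circuit cutting lets small quantum devices estimate the output of a circuit that is too wide for any one of them.
The circuit is divided by \emph{time-like} cuts of wires~\cite{peng} and \emph{space-like} cuts of gates~\cite{mitarai}, and the partitions are run separately.
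The price is a larger number of circuit runs, or shots.
Quasiprobability sampling of $K$ cuts costs a factor exponential in $K$.
Joint decompositions, ancillas and classical communication lower the base~\cite{lowe,piveteau,brenner,harrow}, but exponential growth persists for schemes that reproduce the cut operations themselves~\cite{jing,marshall}.

More can be done when there are many partitions and the postprocessing function is decomposable.
For time-like cuts, Peng et al.~\cite{peng} gave a bound that is polynomial in the number $R$ of partitions and exponential in the largest \emph{degree}, that is, the largest number of cuts on one partition.
Nakamura, Satoh and Sanji~\cite{nss} treated both types of cut and obtained a separate bound for each partition.
It contains a large factor for every cut on that partition and a smaller factor for every other cut.
More recently, Harada et al.~\cite{harada} removed the exponential dependence on the degree for rooted trees of wires.
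They learn effective observables from the leaves upward and use $\tilde O(d^3K^3/\epsilon^2)$ shots for $K$ wires of dimension $d$.
Thus bounded-degree graphs and trees are known to be cheap, for apparently different reasons.
Neither result gives a polynomial bound for, say, a hub coupled to a ring of other partitions.

In this paper we show that one graph parameter accounts for both cases and decides all others.
It is the maximum local edge connectivity $\lambda$ of the cut graph.
It never exceeds the second largest degree, equals $1$ for trees, and equals $3$ for the hub and ring.
First, we give an upper bound for arbitrary cut graphs that is exponential only in $\lambda$, with the exponential absent from the $1/\epsilon^2$ term.
Second, we give a bound that needs no decomposability.
Third, we prove lower bounds showing that the exponential in $\lambda$, both powers of $1/\epsilon$, and the use of ancillas are necessary.

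The bottom-up learning idea is due to ref.~\cite{harada}, and physical models were fitted to partition data in ref.~\cite{perlin}.
We also use Gomory--Hu trees~\cite{gh}, quantum combs~\cite{gw,cdp}, projected least-squares tomography~\cite{guta}, and an additive analogue of the Bethe approximation~\cite{yedidia}.
The new step is to learn, along a tree that need not be a subgraph of the cut graph, objects that can be run on a device, and to combine them so that their errors cancel to first order.
Other graph parameters have been used for the different task of learning tensor network states~\cite{caro}.

Sec.~\ref{sec:bounds} states the bounds and sec.~\ref{sec:method} describes the method.
Sec.~\ref{sec:appl} evaluates the bounds on several cut graphs, and sec.~\ref{sec:concl} concludes.
The derivations are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\section{Sampling overhead for arbitrary cut graphs}\label{sec:bounds}

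Consider a circuit divided into partitions $c\in[R]=\{1,\dots,R\}$, $R\ge2$, by $K$ cuts.
A time-like cut is a one-qubit wire from one partition to another.
A space-like cut is a two-qubit gate that is diagonal in the computational basis.
Up to local gates this covers CX, CZ and $R_{zz}(\theta)$.
Any other two-qubit gate can be replaced by two time-like cuts, which send one qubit across and back.
We number the cuts in an order compatible with the time order of the circuit.
Between its cuts, a partition may apply any channels to its own qubits.
It ends with a measurement giving a bitstring $s_c$, and these strings have $n$ bits in total.
The goal is to estimate
\begin{equation}
 \langle O\rangle=\mathbb E\,f(s_1,\dots,s_R),\qquad f:\{0,1\}^n\to[-1,1].
\end{equation}
The function $f$ is \emph{decomposable} if $f=\prod_c f_c(s_c)$ with $|f_c|\le1$.

A \emph{protocol} knows the cuts and $f$, and treats the partitions as black boxes.
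In one shot it runs one partition once.
At each cut of that partition it supplies the incoming qubit, takes the outgoing qubit, or acts on the qubit of the cut gate, using any operations and ancilla qubits.
At the end it sees $s_c$.
Only classical data survive a shot, and later shots may depend on them.
We write $N$ for the total number of shots, including those spent on learning.

The \emph{cut graph} $\mathcal G$ is the undirected multigraph with the partitions as vertices and the cuts as edges.
We assume it is connected.
For $S\subseteq[R]$, let $\partial S$ be the set of cuts with exactly one end in $S$, and let $\deg c=|\partial\{c\}|$.
Define
\begin{equation}
 \lambda(u,v)=\min_{S:\,u\in S,\ v\notin S}|\partial S|,\qquad
 \lambda=\max_{u\ne v}\lambda(u,v).
\end{equation}
For a tree $T$ on $[R]$ and an edge $e=uv$ of $T$, let $S_{u\to v}$ be the component of $T-e$ containing $u$, and put $k_e=|\partial S_{u\to v}|$.
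Gomory and Hu~\cite{gh} proved that $T$ can be chosen so that $k_{uv}=\lambda(u,v)$ for all its edges, and that $R-1$ maximum-flow computations find it.
We fix such a tree. Then
\begin{equation}\label{eq:ke}
 k_{uv}\le\min\{\lambda,\ \deg u,\ \deg v\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be decomposable and $\epsilon,\delta\in(0,1)$.
There is a protocol that estimates $\langle O\rangle$ within $\epsilon$ with probability at least $1-\delta$ using
\begin{equation}\label{eq:main}
 N\le\frac{8R^2}{\epsilon^2}\ln\frac4\delta
 +\frac{32R^2}{\epsilon}\sum_{e\in T}8^{k_e}\ln\frac{2^{k_e+3}R}{\delta}+3R
\end{equation}
shots. A shot of partition $c$ uses at most $3\deg c+1$ ancillas.
\end{theorem}

For comparison, the bound of ref.~\cite{nss} for standard deviation $\epsilon$ is
\begin{equation}\label{eq:nss}
 N_{\rm NSS}=\frac{R}{\epsilon^2}\sum_{c}\ \prod_{j\in\partial\{c\}}\kappa_j^2\prod_{j\notin\partial\{c\}}\tau_j ,
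\end{equation}
where $(\kappa^2,\tau)=(16,2)$ for a time-like cut and $(9,3/2)$ for a CX or CZ cut.
As in that reference, we compare at $\delta=1/3$.
For these cuts,
\[
 N_{\rm NSS}\ge R\,\epsilon^{-2}(9/8)^K\sum_c8^{\deg c}.
\]
Rooting $T$ and charging each edge to its lower end gives $\sum_e8^{k_e}\le\sum_c8^{\deg c}$.
Since $R\le K+1$ and $k_e\le K$, the ratio of eq.~\ref{eq:main} to eq.~\ref{eq:nss} is $O(K^2(8/9)^K)$ on \emph{every} connected cut graph.
It is much smaller when some degree far exceeds $\lambda$, or when $\epsilon$ is small.

Decomposability can be dropped at a polynomial cost.

\begin{theorem}\label{thm:general}
For arbitrary $f:\{0,1\}^n\to[-1,1]$, the same accuracy, confidence and ancilla count are achieved with
\begin{equation}\label{eq:general}
 N\le\frac{8}{\epsilon^2}\ln\frac4\delta
 +\frac{64R^2}{\epsilon^2}\sum_{e\in T}8^{k_e}\ln\frac{2^{n+k_e+2}R}{\delta}+R .
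\end{equation}
\end{theorem}

The next two results show how far these bounds could be improved.

\begin{theorem}\label{thm:lower}
Let $\mathcal G$ be any connected multigraph on $R\ge2$ vertices, and let $0<\epsilon\le1/3$.
Suppose that a protocol estimates $\langle O\rangle$ within $\epsilon$ with probability at least $2/3$ using $N$ shots, for all circuits with cut graph $\mathcal G$, time-like cuts and decomposable $f$.
Then, however many ancillas it uses,
\begin{equation}\label{eq:lower}
 N\ge\max\Bigl\{\frac{R^2}{9\pi^2\epsilon^2},\ \frac{2^{\lambda}+1}{9\epsilon}\Bigr\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ancilla}
Let $\mathcal G$ consist of a hub joined to each of $k\ge2$ leaves by two cuts, so that $\lambda=2$ and the hub has degree $2k$.
A protocol as in Theorem~\ref{thm:lower} that uses at most $a$ ancillas in shots of the hub needs
\begin{equation}
 N\ge\frac{2^k-1}{3(2^a+1)} .
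\end{equation}
\end{theorem}

Three consequences follow.
A family of cut graphs admits protocols with $\mathrm{poly}(R,1/\epsilon)$ shots if and only if $\lambda=O(\log R)$.
For decomposable $f$ and $1/\epsilon\ge R\,8^\lambda(\lambda+\ln R)$, the optimal worst-case number of shots is $\Theta(R^2/\epsilon^2)$ on every connected cut graph.
Finally, on the graph of Theorem~\ref{thm:ancilla}, polynomially many shots require $k-O(\log k)$ ancillas, while $6k+1$ suffice.
In particular, no ancilla-free method can avoid an exponential dependence on the degree for all graphs of bounded $\lambda$.

\section{Estimation method}\label{sec:method}

This section describes the protocol of Theorem~\ref{thm:main}.
We first represent a group of partitions by an operator on its boundary (sec.~\ref{sec:record}).
Step 1 learns such operators along $T$ (sec.~\ref{sec:step1}).
Step 2 cancels their errors to first order (sec.~\ref{sec:step2}).

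\subsection{Record operators}\label{sec:record}

The ends in $S$ of the cuts in $\partial S$ are called the \emph{legs} of $S$.
A \emph{process} for $S$ is any circuit on private qubits that passes through these legs in order.
It gives away a qubit at an \emph{out} leg, receives one at an \emph{in} leg, and exposes one of its qubits at a \emph{gate} leg.
It ends with a measurement, whose outcome $o$ has a value $y(o)\in[-1,1]$.
Partition $c$ is a process for $\{c\}$, with value $f_c(s_c)$.

To \emph{record} a process, we assign one record qubit to each leg.
\begin{itemize}
\item At an out leg, the outgoing qubit is kept as the record.
\item At an in leg, we supply half of $(|00\rangle+|11\rangle)/\sqrt2$ and keep the other half.
\item At a gate leg, we apply CX from the exposed qubit to a record prepared in $|0\rangle$.
\end{itemize}
Let $\rho_o$ be the unnormalized final state of the records for outcome $o$.
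The \emph{record operator} of the process is $J=\sum_o y(o)\rho_o$.
We write $J_c$ for that of partition $c$, and $\mathcal P_S$ for the set of record operators of all processes for $S$.

Processes for disjoint sets $S$ and $S'$ can be \emph{joined}: we run them side by side, restore the cuts between them, and multiply their values.
This gives a process for $S\cup S'$.
On the two records of cut $j$, define
\begin{equation}
 \langle\omega_j|=\sqrt2\,(\langle00|+\langle11|)
 \qquad\text{or}\qquad
 \langle\omega_j|=\sum_{a,b}g_{ab}\langle ab| ,
\end{equation}
for a time-like cut or for a cut gate $\sum_{a,b}g_{ab}|ab\rangle\langle ab|$, respectively.
For operators $A$ and $A'$ on the records of $S$ and $S'$, put
\[
 A\star A'=\langle\omega|A\otimes A'|\omega\rangle ,
\]
where $\langle\omega|$ is the product of the $\langle\omega_j|$ over the cuts between $S$ and $S'$.
This operation is bilinear, commutative and associative, and it maps positive operators to positive operators.

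Let $\Gamma$ be a density operator on the $k=|\partial S|$ records, and let $\Gamma^{(t)}$ be its marginal on the first $t$ of them.
We call $\Gamma$ \emph{admissible} if $\Gamma^{(t)}=\Gamma^{(t-1)}\otimes I/2$ whenever leg $t$ is an in leg, and $\Gamma^{(t)}$ commutes with $Z$ on record $t$ whenever leg $t$ is a gate leg.
The following lemma adapts the theory of combs~\cite{gw,cdp} to gate legs.

\begin{lemma}\label{lem:record}
\textup{(a)} The join of two processes has record states $\rho_o\star\rho'_{o'}$ and record operator $J\star J'$.

\textup{(b)} A Hermitian $J$ lies in $\mathcal P_S$ if and only if $-\Gamma\le J\le\Gamma$ for some admissible $\Gamma$.
A family $(\rho_o)$ comes from a process if and only if every $\rho_o\ge0$ and $\sum_o\rho_o$ is admissible.
In both cases the process can be built on $k+1$ qubits.

\textup{(c)} $\|A\|_S=\min\{\gamma\ge0:A\in\gamma\mathcal P_S\}$ is a norm on Hermitian operators, and
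\begin{equation}\label{eq:norm}
 \|A\|_S\le2^{k}\|A\|_\infty,\qquad
 \|A\star A'\|_{S\cup S'}\le\|A\|_S\,\|A'\|_{S'} .
\end{equation}
For $S=[R]$ it is the absolute value.
\end{lemma}

In particular $\langle O\rangle=J_1\star\dots\star J_R$.
We call a process built by part (b) an \emph{emulator}, and we omit the subscript of the norm when $S$ is clear.

\subsection{Message learning step}\label{sec:step1}

For each directed edge $u\to v$ of $T$ we learn a \emph{message} $M_{u\to v}\in\mathcal P_{S_{u\to v}}$.
Write $w\sim u$ if $w$ and $u$ are adjacent in $T$.
Suppose that $M_{w\to u}$ is known for all $w\sim u$ with $w\ne v$.
Joining the real partition $u$ with emulators of these messages gives a process for $S_{u\to v}$, with record operator
\begin{equation}\label{eq:B}
 B_{u\to v}=J_u\star\join_{w\sim u,\ w\ne v}M_{w\to u}.
\end{equation}
One run of this process costs one shot.
It has only $k_{uv}\le\lambda$ legs, however large $\deg u$ is.

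Let $d=2^{k_{uv}}$.
We record the process and measure the records in a uniformly random one of $d+1$ mutually unbiased bases~\cite{wf}.
If the result is $|\phi\rangle$ and the process has value $y$, we store
\begin{equation}\label{eq:X}
 X=y\,\bigl((d+1)|\phi\rangle\langle\phi|-I\bigr).
\end{equation}
The message is a point of $\mathcal P_{S_{u\to v}}$ closest in operator norm to the sample mean $\bar X$.
By Lemma~\ref{lem:record}(b), finding it is a semidefinite program.

\begin{lemma}\label{lem:learn}
Let $0<\eta\le1$, and let $\bar X$ be the mean of $L$ shots of a process with record operator $B$.
Except with probability $2d\exp(-L\eta^2/(16d^3))$, we have $\|\bar X-B\|_\infty\le\eta/(2d)$, and the message $M$ then satisfies $\|M-B\|\le\eta$.
\end{lemma}

\subsection{Error cancellation step}\label{sec:step2}

For each vertex $u$ and each edge $uv$ of $T$, define the numbers
\begin{equation}
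 Z_u=J_u\star\join_{w\sim u}M_{w\to u},\qquad
 Z_{uv}=M_{u\to v}\star M_{v\to u}.
\end{equation}
The number $Z_{uv}$ is computed classically.
The number $Z_u$ is the mean value of the real partition $u$ joined with emulators of all its incoming messages.
That value lies in $[-1,1]$, so sampling it involves no rescaling.
Each of these numbers approximates $\langle O\rangle$ to first order in the learning error, but the following combination does better.

\begin{lemma}\label{lem:bethe}
If $\|M_{u\to v}-B_{u\to v}\|\le\eta$ for all directed edges of $T$, then
\begin{equation}
 \Bigl|\langle O\rangle-\sum_{u}Z_u+\sum_{uv\in T}Z_{uv}\Bigr|\le\binom R2\eta^2 .
\end{equation}
\end{lemma}

It is therefore enough to take $\eta=\sqrt\epsilon/R$, which is why $8^{k_e}$ multiplies only $1/\epsilon$.
Algorithm~\ref{alg} summarizes the protocol.

\begin{algorithm}[ht]
\caption{Estimation along a Gomory--Hu tree}\label{alg}
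Compute $T$ and choose a root\;
\ForEach{directed edge $u\to v$, first from the leaves to the root and then back}{
 Set $L=\lceil16\cdot8^{k_{uv}}R^2\epsilon^{-1}\ln(2^{k_{uv}+3}R/\delta)\rceil$\;
 Take $L$ recorded shots of the process in eq.~\ref{eq:B} and compute $M_{u\to v}$\;
}
\ForEach{partition $u$}{
 Estimate $Z_u$ by the mean $\bar Z_u$ of $L_0=\lceil8R\epsilon^{-2}\ln(4/\delta)\rceil$ shots\;
}
\Return{$\sum_u\bar Z_u-\sum_{uv\in T}Z_{uv}$}\;
\end{algorithm}

The emulators can be implemented in two ways, which have the same record operator and the same shot bound.

In the \emph{merged} implementation, we first contract the incoming messages classically and build one emulator for the result.
In step 1 this emulator belongs to $S_{u\to v}\setminus\{u\}$, which has at most $\deg u+k_{uv}$ legs.
Including the records, we need at most $\deg u+2k_{uv}+1\le3\deg u+1$ ancillas.
In step 2 we need at most $\deg u+1$.
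The emulator may have $2^{O(\deg u)}$ gates, and the contraction may be classically expensive.

In the \emph{separate} implementation, each message has its own emulator, and the cuts between emulators are restored on the device.
Partition $u$ then needs at most $\sum_{w\sim u}(k_{wu}+1)$ ancillas and $R\,2^{O(\lambda)}$ additional gates.
All classical steps involve only matrices of size $2^{O(\lambda)}$.

\section{Application to representative cut graphs}\label{sec:appl}

All numbers in this section are evaluations of the formulas above, with $\delta=1/3$.

The example of ref.~\cite{nss} is a triangle with one doubled side and four time-like cuts.
There eq.~\ref{eq:nss} gives $52224/\epsilon^2$.
The tree has $k_e=3$ and $k_e=2$, so eq.~\ref{eq:main} gives
\begin{equation}
 N\le\frac{179}{\epsilon^2}+\frac{1.05\times10^6}{\epsilon}+9 .
\end{equation}
Even on this small graph the new bound is smaller for $\epsilon\le0.04$.

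For the rooted trees of ref.~\cite{harada}, with $K$ wires of dimension $d$, the tree $T$ is the given tree and $2^{k_e}=d$.
Theorem~\ref{thm:main} replaces $\tilde O(d^3K^3/\epsilon^2)$ by $O(K^2/\epsilon^2)+\tilde O(d^3K^3/\epsilon)$.

Now join a hub to each of $m\ge3$ partitions arranged in a ring, with $q$ CZ cuts on every spoke and every ring link.
The hub has degree $mq$, and its term in eq.~\ref{eq:nss} is $(m+1)\,13.5^{mq}/\epsilon^2$.
However, $\lambda=3q$, and $T$ is the star centered at the hub.
Our bound is $O(m^2/\epsilon^2)+\tilde O(m^38^{3q}/\epsilon)$, which is polynomial in $m$.
For $m=20$, $q=1$ and $\epsilon=0.01$, it is about $1.2\times10^{11}$, while eq.~\ref{eq:nss} exceeds $8\times10^{27}$.
If each partition has $D$ qubits, the separate implementation runs this $(m+1)D$-qubit circuit on $D+m(3q+1)$ qubits.

\section{Conclusion and discussion}\label{sec:concl}

We have shown that the worst-case sampling cost of a cut graph is governed by its largest minimum cut between two partitions.
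For decomposable postprocessing it lies between $\Omega(R^2/\epsilon^2+2^\lambda/\epsilon)$ and $O(R^2/\epsilon^2)+\tilde O(R^38^\lambda/\epsilon)$.
This suggests $\sum_{e\in T}8^{k_e}$ as an objective for choosing cut locations, with the ancillas included in the qubit limit.

Several points remain open.
The base of the exponential is located only between $2$ and $8$, and the power of $R$ in that term may not be optimal.
Our lower bounds are worst cases over the types and directions of the cuts, so a particular choice can be cheaper.
A weakly entangling gate is counted as a full cut.
For a bipartition at moderate accuracy, joint cutting with overhead $O(4^K)$~\cite{piveteau,brenner} can still use fewer shots.
Theorem~\ref{thm:general} concerns shots only, since its classical cost is exponential in $n$.
Finally, we have assumed noiseless emulators and exact classical computation.

\appendix
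\section{Derivation of the upper bounds}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:record}}

(a) Record both processes, and let $j$ be a cut between them.
Its two records are not touched after they are created, so $\langle\omega_j|$ may be applied at the time of the cut instead of at the end.
For a time-like cut,
\[
 \sqrt2\,(\langle00|+\langle11|)_{12}\ |\psi\rangle_1\,\frac{(|00\rangle+|11\rangle)_{23}}{\sqrt2}=|\psi\rangle_3 ,
\]
which restores the wire.
For a space-like cut, the two CX gates followed by $\langle\omega_j|$ map $|ab\rangle$ to $g_{ab}|ab\rangle$, which restores the gate.
Hence the join has record states $\rho_o\star\rho'_{o'}$.
Bilinearity gives the record operator.

(b) For a given process, put $\Gamma=\sum_o\rho_o$.
The operations after leg $t$ preserve the trace and do not act on the first $t$ records.
So $\Gamma^{(t)}$ is the state of those records just after leg $t$.
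At an in leg the new record is half of a fresh Bell pair.
At a gate leg, tracing out the exposed qubit dephases the new record.
Thus $\Gamma$ is admissible, and $|y|\le1$ gives $-\Gamma\le J\le\Gamma$.

Conversely, let $\Gamma$ be admissible.
We construct a process whose $t$ private qubits purify $\Gamma^{(t)}$ after leg $t$.
Suppose this holds for $t-1$.
We use the fact that two purifications of one state are related by an isometry from the smaller purifying system to the larger.
\begin{itemize}
\item At an in leg, keep the incoming qubit. The state then purifies $\Gamma^{(t-1)}\otimes I/2$.
\item At an out leg, take a purification of $\Gamma^{(t)}$ on $t$ private qubits.
It also purifies $\Gamma^{(t-1)}$, on $t+1$ qubits.
Reach it by an isometry and send out the qubit that is to be record $t$.
\item At a gate leg, write $\Gamma^{(t)}=\sum_b\Gamma_b\otimes|b\rangle\langle b|$, and let $|\chi_b\rangle$ purify $\Gamma_b$ on $t-1$ private qubits.
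The vector $\sum_b|\chi_b\rangle|b\rangle$ purifies $\Gamma^{(t-1)}$ on $t$ qubits.
Reach it by an isometry and expose the last qubit.
After the CX, the state purifies $\Gamma^{(t)}$.
\end{itemize}
At most $k+1$ private qubits are ever used.
After a final unitary, the state of the records and the $k$ private qubits is $(\Gamma^{1/2}\otimes I)\sum_x|x\rangle|x\rangle$.
Measuring $A^{\mathsf T}$ on the private qubits then gives the record operator $\Gamma^{1/2}A\Gamma^{1/2}$.

If $-\Gamma\le J\le\Gamma$, then $J$ is supported on the support of $\Gamma$.
The operator $A=\Gamma^{-1/2}J\Gamma^{-1/2}$, with inverses taken on that support, has eigenvalues in $[-1,1]$ and yields $J$.
For a family $(\rho_o)$ with sum $\Gamma$, measure instead the POVM $(\Gamma^{-1/2}\rho_o\Gamma^{-1/2})^{\mathsf T}$, completed arbitrarily off the support.
Any finite POVM can be performed by a sequence of two-outcome measurements with one reusable ancilla~\cite{ao}, and one qubit is free at this point.

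(c) By (b), $\mathcal P_S$ is compact, convex and symmetric about $0$.
The state $I/2^k$ is admissible, so $\mathcal P_S$ contains every Hermitian $A$ with $\|A\|_\infty\le2^{-k}$.
This proves that $\|\cdot\|_S$ is a norm and gives the first inequality of eq.~\ref{eq:norm}.
The second follows from $\mathcal P_S\star\mathcal P_{S'}\subseteq\mathcal P_{S\cup S'}$, which holds by (a).
Finally, $\mathcal P_{[R]}=[-1,1]$. \qed

\subsection{Proof of Lemma~\ref{lem:learn}}

The argument follows ref.~\cite{guta}.
The $d(d+1)$ basis vectors satisfy
\[
 \sum_\phi\langle\phi|\rho|\phi\rangle\,|\phi\rangle\langle\phi|=\rho+(\tr\rho)I .
\]
The pair $(o,\phi)$ has probability $\langle\phi|\rho_o|\phi\rangle/(d+1)$.
Therefore $\mathbb EX=B$ and $\mathbb E|\phi\rangle\langle\phi|=(\Gamma+I)/(d+1)$, where $\Gamma=\sum_o\rho_o\le I$.
Since $X^2\le(d^2-1)|\phi\rangle\langle\phi|+I$, we obtain
\[
 \mathbb E(X-B)^2\le\mathbb EX^2\le(2d-1)I,\qquad \|X-B\|_\infty\le d+1 .
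\]
The matrix Bernstein inequality~\cite{tropp} states that the mean of $L$ independent centered Hermitian $d\times d$ matrices, each with norm at most $b$ and second moment at most $vI$, has norm at least $t$ with probability at most
\[
 2d\exp\Bigl(-\frac{Lt^2/2}{v+bt/3}\Bigr).
\]
Take $t=\eta/(2d)$, $v=2d-1$ and $b=d+1$.
Then $v+bt/3\le2d$, which gives the stated probability.
Outside this event, $B\in\mathcal P_S$ implies $\|M-\bar X\|_\infty\le t$.
Hence $\|M-B\|_\infty\le\eta/d$, and $\|M-B\|\le\eta$ by eq.~\ref{eq:norm}. \qed

\subsection{Proof of Lemma~\ref{lem:bethe}}

Let $r$ be the root.
For $u\ne r$ with parent $p$, define
\[
 M_u=M_{u\to p},\quad D_u=M_{p\to u},\quad t_u=|S_{u\to p}|,\quad
 C_u=\join_{c\in S_{u\to p}}J_c,\quad \Delta_u=C_u-M_u .
\]
All of $J_u$, $M_u$, $D_u$ and $C_u$ have norm at most $1$.
Below, $w$ and $w'$ range over the children of $u$, taken in a fixed order.
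Telescoping gives
\begin{equation}\label{eq:tel}
 \join_wC_w-\join_wM_w=\sum_w\Bigl(\join_{w'<w}C_{w'}\Bigr)\star\Delta_w\star\Bigl(\join_{w'>w}M_{w'}\Bigr).
\end{equation}
We have
\[
 \Delta_u=(B_{u\to p}-M_u)+J_u\star\Bigl(\join_wC_w-\join_wM_w\Bigr).
\]
So eq.~\ref{eq:norm} gives $\|\Delta_u\|\le\eta+\sum_w\|\Delta_w\|$, and induction from the leaves gives
\begin{equation}\label{eq:first}
 \|\Delta_u\|\le t_u\eta .
\end{equation}
Now telescope the first bracket of eq.~\ref{eq:tel} in the same way. This gives
\begin{equation}\label{eq:second}
 \join_wC_w=\join_wM_w+\sum_w\Delta_w\star\join_{w'\ne w}M_{w'}+E_u,
 \qquad \|E_u\|\le\eta^2\sum_{w'<w}t_{w'}t_w ,
\end{equation}
because $E_u$ has one term for each pair $w'<w$, consisting of $\Delta_{w'}$, $\Delta_w$ and factors of norm at most $1$.

Put $x_u=D_u\star\Delta_u$ for $u\ne r$.
For the root, put $x_r=\langle O\rangle$, $D_r=1$ and $Z_{rp}=0$.
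For every $u$,
\[
 x_u=D_u\star J_u\star\join_wC_w-Z_{up}.
\]
Substituting eq.~\ref{eq:second} and using eq.~\ref{eq:B} for the edge $u\to w$, we find
\begin{equation}
 x_u=Z_u-Z_{up}+\sum_wB_{u\to w}\star\Delta_w+D_u\star J_u\star E_u .
\end{equation}
Since $\|B_{u\to w}-D_w\|\le\eta$, eq.~\ref{eq:first} shows that $B_{u\to w}\star\Delta_w$ differs from $x_w$ by at most $t_w\eta^2$.
Hence
\begin{equation}\label{eq:local}
 \Bigl|x_u-\sum_wx_w-Z_u+Z_{up}\Bigr|\le\eta^2\Bigl(\sum_wt_w+\sum_{w'<w}t_{w'}t_w\Bigr).
\end{equation}
Sum over $u$.
Inside the absolute value, every $x_u$ except $x_r$ cancels.
The bracket on the right counts the pairs of distinct vertices whose lowest common ancestor is $u$, so these brackets add up to $\binom R2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\eta=\sqrt\epsilon/R$.
Given all earlier data, each process in eq.~\ref{eq:B} is fixed.
By Lemma~\ref{lem:learn} and the choice of $L$, its message has error larger than $\eta$ with probability at most $\delta/(4R)$.
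There are $2(R-1)$ messages, so with probability at least $1-\delta/2$ Lemma~\ref{lem:bethe} applies and the bias is at most $\epsilon/2$.

Given the messages, $\sum_u\bar Z_u$ is a sum of $RL_0$ independent variables in $[-1/L_0,1/L_0]$.
By Hoeffding's inequality it deviates from $\sum_uZ_u$ by more than $\epsilon/2$ with probability at most $2\exp(-L_0\epsilon^2/(8R))\le\delta/2$.
Adding the shots of both steps gives eq.~\ref{eq:main}, where $3R$ covers the rounding.
The ancilla count is that of the merged implementation in sec.~\ref{sec:step2}. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

We use only the upward pass, with $\eta=\epsilon/(2R)$.
A message for $S=S_{u\to p}$ is now a family $(\hat\rho_s)$ as in Lemma~\ref{lem:record}(b), indexed by the bitstrings $s$ of the partitions in $S$.
Its emulator outputs such a bitstring.
The ancilla count is unchanged.

Let $(\rho_s)$ be the family of partition $u$ joined with the messages of its children.
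For each bitstring $s'$ of the partitions outside $S$, put $\rho[s']=\sum_sf(s,s')\rho_s$, and define $\hat\rho[s']$ likewise.
Take
\[
 L=\bigl\lceil64R^28^{k_{up}}\epsilon^{-2}\ln(2^{n+k_{up}+2}R/\delta)\bigr\rceil
\]
shots.
For every $s'$, form the mean $\bar X[s']$ of eq.~\ref{eq:X} with $y=f(s,s')$, using the same shots.
By Lemma~\ref{lem:learn} and a union bound over at most $2^n$ strings, with probability at least $1-\delta/(2R)$ all these means are within $\eta/(2d)$ of $\rho[s']$.
Choose the message to minimize $\max_{s'}\|\hat\rho[s']-\bar X[s']\|_\infty$.
The family $(\rho_s)$ is a candidate, so
\begin{equation}\label{eq:sandwich}
 -\eta I/d\le\hat\rho[s']-\rho[s']\le\eta I/d\qquad\text{for all }s' .
\end{equation}

Start from the original circuit and visit the non-root vertices, children before parents.
At $u$, replace partition $u$ and the messages of its children by the message of $u$.
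The rest of the current network is a process for $[R]\setminus S$, with some family $(\rho'_{s'})$.
By eq.~\ref{eq:sandwich} and the positivity of $\star$, the mean of $f$ changes by
\[
 \Bigl|\sum_{s'}(\hat\rho[s']-\rho[s'])\star\rho'_{s'}\Bigr|
 \le\eta\sum_{s'}(I/d)\star\rho'_{s'}=\eta .
\]
The last sum equals $1$ because $I/d$ is admissible, so that it is the total probability of a join of two processes.
After $R-1$ replacements the change is at most $\epsilon/2$, with probability at least $1-\delta/2$.
What remains is the root joined with its incoming messages.
Averaging $f$ over $\lceil8\epsilon^{-2}\ln(4/\delta)\rceil$ shots of it adds an error of at most $\epsilon/2$, with probability at least $1-\delta/2$. \qed

\section{Derivation of the lower bounds}\label{app:lower}

The \emph{transcript} of a protocol consists of all its random choices and outcomes.
In each proof we give two hypotheses whose values of $\langle O\rangle$ differ by more than $2\epsilon$.
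A successful protocol distinguishes them with probability at least $2/3$.
The two transcript distributions must therefore have total variation distance $\mathrm{TV}\ge1/3$.
All cuts are time-like.
A cut with no stated role carries a qubit in $|0\rangle$ that is discarded on arrival.
A partition with no stated output has $f_c=1$ and an empty bitstring.

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The term $2^\lambda/\epsilon$.}
We adapt the random Pauli argument of ref.~\cite{cchl}.
A related bound $\Omega(\sqrt d/\epsilon)$ is known for distributed inner product estimation~\cite{all}.

Choose $u,v$ with $\lambda(u,v)=\lambda$, and put $d=2^\lambda$.
By Menger's theorem there are $\lambda$ edge-disjoint paths from $u$ to $v$.
Direct and order their cuts along the paths.
Partition $u$ prepares a $\lambda$-qubit state $\rho$ and sends one qubit along each path, and the intermediate partitions forward it.
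When all have arrived, $v$ measures the POVM $(I+yA)/2$ and outputs $y=\pm1$.
Then $\langle O\rangle=\tr(A\rho)$.

Under the first hypothesis, $\rho=I/d$ and $A=0$, so $\langle O\rangle=0$.
Under the second,
\[
 \rho=\frac{I+\sigma\alpha P}{d},\qquad A=\sigma\alpha P,\qquad \alpha=\sqrt{3\epsilon}\le1 ,
\]
where the sign $\sigma$ and the non-identity Pauli string $P$ are drawn uniformly, once for all shots.
Then $\langle O\rangle=3\epsilon$.

Fix a transcript of positive probability under the first hypothesis.
Given the earlier data, the result of a shot of $u$ has probability $\tr(F\rho)$ for some $F\ge0$.
The result of a shot of $v$ has probability $\tr[F(I+yA)/2]$ for some $F\ge0$.
In both cases $F$ is determined by the transcript and does not depend on $(\sigma,P)$.
So shot $t$ has likelihood ratio $1+\sigma x_t$, where $x_t=\pm\alpha\tr(P\xi_t)$ and $\xi_t=F/\tr F$ is a state.
Shots of other partitions have $x_t=0$.
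Since $|x_t|\le1$, averaging over $\sigma$ and using the inequality of arithmetic and geometric means gives
\[
 \frac12\prod_t(1+x_t)+\frac12\prod_t(1-x_t)\ge\prod_t\sqrt{1-x_t^2}\ge1-\sum_tx_t^2 .
\]
For any state $\xi$,
\[
 \mathbb E_P\,[\tr(P\xi)]^2=\frac{d\tr\xi^2-1}{d^2-1}\le\frac1{d+1}.
\]
The averaged likelihood ratio of every such transcript is thus at least $1-N\alpha^2/(d+1)$.
Hence $\mathrm{TV}\le3\epsilon N/(d+1)$, and $N\ge(d+1)/(9\epsilon)$.

\paragraph{The term $R^2/\epsilon^2$.}
This is an instance of the standard quantum limit of phase estimation~\cite{glm}.
Direct a spanning tree of $\mathcal G$ away from a root.
The root prepares $|+\rangle$.
Each partition keeps one qubit and copies it by CX gates to fresh qubits that it sends to its children.
This distributes an $R$-qubit GHZ state.
Each partition then applies $e^{-i\theta Z/2}$ to its own qubit.
The root measures $Y$ and the others measure $X$, so $\langle O\rangle=\sin R\theta$.

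Take $\theta=\pm\theta_0$, where $R\theta_0=\arcsin2\epsilon\le\pi\epsilon$.
Each shot contains one rotation.
After purification, its two possible final states therefore have overlap at least $\min_\psi|\langle\psi|e^{-i\theta_0Z}|\psi\rangle|=\cos\theta_0$.
Measurement does not decrease fidelity.
So, given any earlier data, the two outcome distributions of a shot have Bhattacharyya coefficient at least $\cos\theta_0$.
By induction on the shots, the transcript distributions have coefficient at least $\cos^N\theta_0$.
Consequently
\[
 \tfrac19\le\mathrm{TV}^2\le1-\cos^{2N}\theta_0\le N\theta_0^2\le N\pi^2\epsilon^2/R^2 .
\]
\qed

\subsection{Proof of Theorem~\ref{thm:ancilla}}

We use the Werner--Holevo channels, which are known to be hard to distinguish without a large ancilla~\cite{mpw,pw}.
Each leaf prepares a Bell pair and sends one half to the hub.
After all $k$ qubits have arrived, the hub applies a Pauli string and returns them.
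The string is drawn afresh in each run, uniformly among those with an even number of factors $Y$ under the first hypothesis, and an odd number under the second.
Each leaf identifies its own factor by a Bell measurement, and outputs $-1$ if it is $Y$ and $+1$ otherwise.
Thus $\langle O\rangle=\pm1$, and only the hub depends on the hypothesis.

Let $d=2^k$, $\mathcal T(\rho)=\rho^{\mathsf T}$ and $\mathcal D(\rho)=(\tr\rho)I/d$.
Summing over all Pauli strings,
\[
 \sum_PP\rho P=d^2\,\mathcal D(\rho),\qquad \sum_P(-1)^{\#Y(P)}P\rho P=d\,\mathcal T(\rho).
\]
The two channels of the hub are therefore $\Phi_\pm=(d\mathcal D\pm\mathcal T)/(d\pm1)$, and
\[
 \Phi_+-\Phi_-=\frac{2d}{d^2-1}(\mathcal T-\mathcal D).
\]
While the hub holds all $k$ qubits, the protocol holds classical data and at most $a$ qubits.
Condition on these data, and let $\xi$ be the state of the $k+a$ qubits.
If $\xi$ is pure with squared Schmidt coefficients $p_i$, then
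\[
 \|(\mathcal T\otimes\mathrm{id})\xi\|_1=\Bigl(\sum_i\sqrt{p_i}\Bigr)^2\le2^a .
\]
By convexity the same bound holds for mixed $\xi$.
Also $\|(\mathcal D\otimes\mathrm{id})\xi\|_1=1$.
So, given any earlier data, the two outcome distributions of a shot are within total variation distance
\[
 \frac{d\,(2^a+1)}{d^2-1}\le\frac{2^a+1}{d-1}.
\]
Changing the hypothesis one shot at a time gives $1/3\le\mathrm{TV}\le N(2^a+1)/(d-1)$. \qed

\end{document}
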